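\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\begin{document}

\title{Sharp diffusion--entropy bounds for interacting particles across dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffusion coefficient $D$ of a liquid is commonly fitted by an exponential of its entropy, with a prefactor $\alpha/d$ in dimension $d$. Existing theories give $\alpha=1$ or $\alpha=2$, simulations of Lennard-Jones fluids give intermediate values, and no derivation is controlled in a dense interacting fluid. Here we start from the exact dynamical equations of a Brownian liquid in the limit of high dimension. For every monotone repulsive potential, we prove that \textit{$1+2s/d\le D/D_0\le \exp(s/d)$ at all densities and temperatures}, where $s$ is the excess entropy per particle and $D_0$ the bare diffusivity. \textit{Neither constant can be improved}: $1/d$ is attained by dilute hard spheres and $2/d$ is approached by weak potentials. The bounds contain no relaxation time or fitted parameter. They extend to attractive wells and give the two-state exponential law with an explicit error. In any finite $d\ge2$, we show that the dilute prefactor lies between $1/(d-1)$ and $2/(d-1)$. For a single file with convex nearest-neighbor interactions, the prefactor $2/d$ holds at all densities, within an optimal factor $2\pi/e$ in $D$.
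\end{abstract}

\maketitle

\section{Introduction}

Einstein's theory of Brownian motion expresses the diffusion coefficient through the friction on a particle. In a liquid this friction is generated by the other particles, and calculating it is a many-body dynamical problem. There is therefore a long tradition of estimating it from thermodynamics. Adam and Gibbs \cite{AG} related relaxation in supercooled liquids to the configurational entropy. Rosenfeld \cite{Ros} and Dzugutov \cite{Dz} observed that scaled diffusion coefficients of simple liquids are nearly exponential in the excess entropy. These observations have been confirmed widely \cite{Dyre}, but they remain empirical.

The role of dimensionality has been raised more recently. Sorkin, Diamant and Ariel \cite{SDA} obtained a prefactor $2/d$ in the exponent, while Liao and Gong \cite{LG} obtained $1/d$. Venkatareddy, Moid, Maiti and Bagchi \cite{VMMB} tested the two-state form
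\begin{equation}
D_1/D_2=\exp\left[\frac{\alpha}{d}\,\frac{S_1-S_2}{k_B}\right]
\label{two}
\end{equation}
by molecular dynamics, where $S_j$ is the entropy per particle of state $j$. For Lennard-Jones (LJ) fluids they found $\alpha\approx1.54$ in two dimensions and $\alpha\approx1.14$ in three. Their accompanying derivation concerns one free Brownian particle. This leaves open whether an exponential relation can be derived for a dense interacting system, and what fixes $\alpha$ between 1 and 2.

In this work we answer both questions for Brownian liquids in high dimensions. Section~\ref{prior} reviews earlier theories. Section~\ref{model} gives the equations of motion and states the main result, which is proved in Section~\ref{proof}.

The consequences are presented in Section~\ref{results}. We find that $\alpha=1$ and $\alpha=2$ are the two optimal constants of a single inequality, and that the shape of the potential selects the value in between. We then treat dilute fluids in any $d\ge2$ and single files at any density. Section~\ref{conc} discusses the scope of these results, which does not include Newtonian dynamics.

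\section{Theoretical Analysis}

\subsection{Prior work on the $D$--$S$ relation}\label{prior}

Throughout, $s=(S-S_{\rm id})/k_B\le0$ is the excess entropy per particle. The most general existing result is that of Sorkin \textit{et al.} \cite{SDA},
\begin{equation}
D_1\tau_1\ge D_2\tau_2\exp\left[\frac2d\,\frac{S_1-S_2}{k_B}\right].
\end{equation}
It assumes that the many-body propagator factorizes into single-particle ones. It is also one-sided, and it contains relaxation times $\tau_j$ that are hard to specify \cite{AB}. The result of Liao and Gong \cite{LG} rests on an effective single-particle Hamiltonian. A recent treatment of hard spheres \cite{Hoy} obtains a factor $e^{s}$ from assumptions about the elementary diffusion event.

For one particle in a frozen Gaussian landscape, $D=D_0e^{2s}$ in one dimension \cite{SB}, and an approximate renormalization argument gives $D=D_0e^{2s/d}$ in general \cite{DDH}. For interacting Brownian particles, Krekelberg, Pond and co-workers \cite{Krek,Pond} related $1-D/D_0$ to $s$ at first order in density and extended this relation empirically.

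Beyond low density, the dynamics of a liquid can be reduced to closed equations when $d\to\infty$ \cite{MKZ,Sz}. These equations justify isomorph invariance \cite{MK}, and Manacorda, Schehr and Zamponi \cite{MSZ} solved them numerically and at first order in density. To our knowledge, no inequality between $D$ and $s$ at arbitrary density has been derived from them. We take the equations as published input and make no further approximation.

\subsection{The Brownian liquid in high dimensions}\label{model}

Consider overdamped particles at density $\rho$, with bare diffusivity $D_0$, a pair potential of range $\ell$, and no hydrodynamic interactions. Let $v(y)$ be the potential in units of $k_BT$, as a function of the scaled gap $y=d(r/\ell-1)$. We write $g=e^{-v}$ and $\kappa=\hat\varphi/2$. Here $\hat\varphi=\rho V_d\ell^d/d$ is the scaled packing fraction and $V_d$ is the volume of the unit ball.

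As $d\to\infty$, the excess free energy per particle of the homogeneous liquid reduces to its second virial term, $k_BT\,d\,\kappa\int e^y(1-g)\,dy$ \cite{PUZ}. Differentiating with respect to $T$ gives
\begin{equation}
s/d=-\kappa H,\qquad H=\int e^y h(g)\,dy,
\label{ent}
\end{equation}
where $h(g)=g\ln g-g+1$.

In scaled time, the gap between two particles obeys [Ref.~\onlinecite{MSZ}, Eqs.~(6) and (7)]
\begin{equation}
\dot y+\int_0^tM(t-t')\dot y(t')\,dt'=1-v'(y)+\Xi(t).
\label{gle}
\end{equation}
The noise $\Xi$ is Gaussian and centered, with covariance $2\delta(t-t')+M(|t-t'|)$. The memory kernel satisfies $M=\kappa\Phi[M]$, where
\begin{equation}
\Phi[M](t)=\int dy_0\,e^{y_0}g(y_0)v'(y_0)\langle v'(y(t))\rangle_{y(0)=y_0}.
\label{phi}
\end{equation}
The scaled mean square displacement is $\Delta(t)=\int_0^tR$, with
\begin{equation}
R(t)+\int_0^tM(t-t')R(t')\,dt'=1.
\label{R}
\end{equation}
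Denoting Laplace transforms by a tilde, we have
\begin{equation}
D/D_0=R(\infty)=1/[1+\tilde M(0^+)].
\label{D}
\end{equation}

We call $v$ \textit{regular} if it is smooth, $v'$ has compact support, and $v=0$ at large $y$. We call it \textit{single-well} if it is nonincreasing up to some $y_*\le\infty$ and nondecreasing afterwards. Monotone repulsive potentials are the case $y_*=\infty$. Singular single-well potentials, such as hard spheres and the scaled LJ potential, are defined as limits of regular ones (Appendix~\ref{sing}).

Two further static integrals will be needed:
\begin{equation}
A=\int e^y\frac{(g-\sigma)^2}{g}\,dy,\qquad B=\int e^y(1-g)^2dy.
\end{equation}
Here $\sigma(y)=e^{-y}\int_{-\infty}^ye^{y'}g(y')\,dy'$ is the running average of $g$. It satisfies $\sigma'=g-\sigma$. Inside a hard core, the integrand of $A$ is set to zero.

\medskip
\noindent\textbf{Theorem.} \textit{Let $v$ be regular, or a singular single-well potential. Suppose $v\ge-\epsilon$ with $\epsilon\ge0$, and put $G=e^{\epsilon}$. At every density,}
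\begin{equation}
1-\kappa A\le\frac{D}{D_0}\le\min\left\{e^{-\kappa B/G},\ \frac1{1+\kappa A}\right\}.
\label{main0}
\end{equation}
\textit{Consequently}
\begin{equation}
1+\frac{2Gs}{d}\le\frac D{D_0}\le\exp\left(\frac{s}{Gd}\right),
\label{mainG}
\end{equation}
\textit{where the lower bound requires $v$ to be single-well. In particular, for every monotone repulsive potential,}
\begin{equation}
1+\frac{2s}{d}\le\frac D{D_0}\le\exp\left(\frac sd\right).
\label{main}
\end{equation}

\subsection{$D$--$S$ relation from the memory equation}\label{proof}

We prove the theorem here for regular $v$; Appendix~\ref{sing} takes the singular limit. Appendix~\ref{exist} shows that the equations have a unique continuous solution $M$. It also shows that $M$ is completely monotone, that is, a positive superposition of decaying exponentials, and that $\Phi$ depends continuously on its argument.

\subsubsection{Variational form of the force correlation}

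First insert a finite sum $M(t)=\sum_ik_ie^{-\lambda_it}$, with $k_i,\lambda_i>0$, into Eq.~(\ref{gle}). In the standard way \cite{Zw}, the memory is replaced by auxiliary variables:
\begin{align}
dy&=\Big[1-v'(y)-\sum_ik_iw_i\Big]dt+\sqrt2\,dW_0,\nonumber\\
dw_i&=dy-\lambda_iw_i\,dt+\sqrt{2\lambda_i/k_i}\,dW_i.
\end{align}
The $W_i$ are independent Wiener processes, and the $w_i(0)$ are independent centered Gaussians of variance $1/k_i$. We denote the average over this Gaussian law by $\mathbb E$. Solving for $w_i$ recovers Eq.~(\ref{gle}).

The process is reversible with respect to the measure $\mu_g$ defined by $\int f\,d\mu_g=\int e^yg\,\mathbb Ef\,dy$. Put $\partial_i=\partial/\partial w_i$ and $\partial=\partial_y+\sum_i\partial_i$. The generator $L_g$ then satisfies
\begin{align}
Q_g(f)&\equiv\langle f,(z-L_g)f\rangle_{\mu_g}\nonumber\\
&=\int\Big[zf^2+(\partial f)^2+\sum_i\frac{\lambda_i}{k_i}(\partial_if)^2\Big]d\mu_g .
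\end{align}
Equation~(\ref{phi}) reads $\Phi(t)=\langle v',e^{tL_g}v'\rangle_{\mu_g}$, which is completely monotone by the spectral theorem. For $z>0$,
\begin{equation}
\tilde\Phi(z)=\sup_f\,[2\Lambda(f)-Q_g(f)].
\label{var}
\end{equation}
The supremum is over smooth compactly supported $f$, which form a core because the drift is smooth and globally Lipschitz. With $\bar f(y)=\mathbb Ef$, the linear term is
\begin{equation}
\Lambda(f)=\int e^yg'\bar f\,dy=-\int e^y(g-\sigma)\bar f'\,dy.
\label{Lam}
\end{equation}
The second form follows from $[e^y(g-\sigma)]'=e^yg'$.

\subsubsection{Comparison with a pair that feels only the memory}

Since $g\le G$, we have $Q_g\le GQ_1$. Here $Q_1$ belongs to the process with the same memory but with $v=0$. Keeping $\Lambda$ unchanged in Eq.~(\ref{var}) gives
\begin{equation}
\tilde\Phi(z)\ge G^{-1}\langle g',(z-L_1)^{-1}g'\rangle_{\mu_1}.
\label{comp}
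\end{equation}
Comparison with a homogeneous reference medium is familiar from the theory of composites \cite{HS}. Its advantage here is that the reference process is linear.

For that process, $Y=y(t)-y_0$ is Gaussian and independent of $y_0$. Its mean is $\Delta(t)$, by Eq.~(\ref{R}). Invariance of $\mu_1$ requires $\langle e^{-Y}\rangle=1$, so its variance is $2\Delta(t)$. The propagator for functions of $y$ is therefore $\exp[\Delta(t)(\partial_y^2+\partial_y)]$.

Put $u=e^{y/2}(g-1)$, with Fourier transform $\hat u$. Then $e^{y/2}g'=u'-u/2$, and conjugation by $e^{y/2}$ turns $\partial_y^2+\partial_y$ into $\partial_y^2-1/4$. Hence $\langle g',e^{tL_1}g'\rangle_{\mu_1}=\Psi(\Delta(t))$, where
\begin{equation}
\Psi(\Delta)=\int\frac{dq}{2\pi}\,|\hat u(q)|^2\,(q^2+\tfrac14)\,e^{-(q^2+1/4)\Delta}.
\end{equation}
Parseval's identity gives a sum rule that does not involve the memory:
\begin{equation}
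\int_0^\infty\Psi(\Delta)\,d\Delta=B.
\label{sum}
\end{equation}

Now approximate the self-consistent $M$ by finite sums. By the continuity of $\Phi$, Eq.~(\ref{comp}) becomes
\begin{equation}
\tilde M(z)\ge\frac\kappa G\int_0^\infty e^{-zt}\Psi(\Delta(t))\,dt,\qquad z>0.
\label{I}
\end{equation}

\subsubsection{Origin of the exponential}

The function $\tilde M$ is a Stieltjes function, so $z[1+\tilde M(z)]$ is a complete Bernstein function. The reciprocal of such a function is again a Stieltjes function (Ref.~\onlinecite{SSV}, Chaps.~6 and 7). That reciprocal is $\tilde R$, and therefore
\begin{equation}
R(t)=\int_{[0,\infty)} e^{-\omega t}\,p(d\omega)
\label{Rcm}
\end{equation}
for a probability measure $p$. In particular, $R$ is nonnegative and nonincreasing.

Define the accumulated friction $K(t)=1+\int_0^te^{-zt'}M(t')\,dt'$. In Eq.~(\ref{R}) we have $R(t')\ge R(t)$ and $M\ge0$, so $R(t)K(t)\le1$. It follows that
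\begin{align}
\ln[1+\tilde M(z)]&=\int_0^\infty\frac{e^{-zt}M(t)}{K(t)}\,dt\nonumber\\
&\ge\int_0^\infty e^{-zt}M(t)R(t)\,dt\nonumber\\
&=\int\tilde M(z+\omega)\,p(d\omega)\nonumber\\
&\ge\frac\kappa G\int_0^\infty e^{-zt}\Psi(\Delta(t))R(t)\,dt.
\label{key}
\end{align}
The last step applies Eq.~(\ref{I}) at $z+\omega$ and uses Eq.~(\ref{Rcm}) again. Thus a pointwise comparison of $M$ with $\Psi$ is not needed; the comparison of Laplace transforms is enough.

If $D=0$, the upper bounds hold trivially. Otherwise $\Delta(t)$ increases from $0$ to $\infty$, and $R\,dt=d\Delta$. Letting $z\to0$ and using Eqs.~(\ref{D}) and (\ref{sum}), we obtain
\begin{equation}
\ln(D_0/D)\ge\kappa B/G.
\end{equation}
The unknown time dependence has dropped out. The bound is exponential because each increment of friction is at least proportional to the friction already accumulated.

\subsubsection{The algebraic bounds}

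Return to a finite sum of exponentials and set $\theta_i=\lambda_i/(\lambda_i+z)$. Gaussian integration by parts gives $\mathbb E\,\partial_if=k_i\mathbb E[w_if]$, so
\begin{equation}
\bar f'=\mathbb E\,\partial f-\sum_i\theta_i\mathbb E\,\partial_if-\sum_i(1-\theta_i)k_i\mathbb E[w_if].
\end{equation}
We apply the Cauchy--Schwarz inequality, together with Bessel's inequality $\sum_ik_i(\mathbb E[w_if])^2\le\mathbb Ef^2$. The resulting constant is
\begin{equation}
1+\sum_ik_i\left[\frac{\theta_i^2}{\lambda_i}+\frac{(1-\theta_i)^2}{z}\right]=1+\tilde M(z),
\end{equation}
and we find $\int e^yg\,\bar f'^2dy\le[1+\tilde M(z)]\,Q_g(f)$.

Equation~(\ref{Lam}) now gives $\Lambda(f)^2\le A[1+\tilde M(z)]Q_g(f)$. By Eq.~(\ref{var}), $\tilde\Phi(z)\le A[1+\tilde M(z)]$. Passing to the self-consistent kernel,
\begin{equation}
\tilde M(z)\le\kappa A\,[1+\tilde M(z)].
\label{II}
\end{equation}
Since $\tilde M(z)$ is finite for $z>0$, this means $1/[1+\tilde M(z)]\ge1-\kappa A$. Letting $z\to0$ proves the lower bound in Eq.~(\ref{main0}).

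Next, use trial functions of $y$ alone in Eq.~(\ref{var}):
\begin{equation}
\tilde M(z)\ge\kappa\Big[2\Lambda(f)-\int e^yg\,(f'^2+zf^2)\,dy\Big].
\label{III}
\end{equation}
Let $z\to0$, and let $f'$ approach $-(g-\sigma)/g$ in $L^2(e^yg\,dy)$. Compact support requires $\int f'=0$. This can be met at vanishing cost by a bump at very negative $y$, where the weight $e^yg$ tends to zero. We obtain $\tilde M(0^+)\ge\kappa A$, which completes Eq.~(\ref{main0}). This last bound is the analogue of Weissberg's bound for porous media \cite{Weiss}.

\subsubsection{Conversion to entropy}

From $\ln g\le g-1$ we have $h(g)\le(1-g)^2$, so $H\le B$. With Eq.~(\ref{ent}), this gives the upper bound in Eq.~(\ref{mainG}).

For the lower bound, put $\xi=\sigma/g$. Using $\sigma'=g-\sigma$, we find
\begin{equation}
e^yg\,(\xi-1-\ln\xi)=e^yh(g)-\frac{d}{dy}\left[e^yh(\sigma)\right].
\end{equation}
The function $e^yh(\sigma)$ is nonnegative and vanishes as $y\to-\infty$. The integral of the left side is therefore at most $H$.

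For a single-well potential, $\xi\le G$ everywhere. Indeed, for $y\le y_*$ the function $g$ is nondecreasing, so $\sigma\le g$. For $y>y_*$ we have $g\ge1$ and $\sigma\le G$. Hence
\begin{equation}
\xi-1-\ln\xi=\int_1^\xi\frac{a-1}{a}\,da\ge\frac{(\xi-1)^2}{2G}.
\end{equation}
Since $A=\int e^yg(\xi-1)^2dy$, we conclude that
\begin{equation}
A\le2GH.
\label{AH}
\end{equation}
Together with Eqs.~(\ref{ent}) and (\ref{main0}), this proves the theorem. \hfill$\square$

\section{Results across dimensions}\label{results}

\subsection{High dimensions}

\textit{Two-state relation.} Define $\alpha=A/H$, which depends only on the potential and the temperature. Consider two states on an isotherm, with $X_j=\alpha|s_j|/d=\kappa_jA<1$. By Eq.~(\ref{main0}), the quantity $\ln(D_j/D_0)-\alpha s_j/d$ lies in the interval
\begin{equation}
\big[X_j+\ln(1-X_j),\ X_j-\ln(1+X_j)\big].
\end{equation}
These intervals are nested and have length $-\ln(1-X_j^2)$. With $X=\max(X_1,X_2)$, we obtain
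\begin{equation}
1-X^2\le\frac{D_1}{D_2}\,e^{-\alpha(s_1-s_2)/d}\le\frac1{1-X^2}.
\label{twostate}
\end{equation}
On an isotherm, the total and excess entropy differences differ by $\ln(\kappa_1/\kappa_2)$, which vanishes after division by $d$. Equation~(\ref{twostate}) is thus Eq.~(\ref{two}) for an interacting liquid, with an explicit prefactor and an explicit error.

\textit{Optimality.} As $\kappa\to0$, Eq.~(\ref{main0}) gives $D/D_0=1+\alpha s/d+O(\kappa^2)$. Comparison with Eq.~(\ref{main}) shows that $1\le\alpha\le2$ for every monotone repulsive potential.

For the linear repulsion $v=\gamma\max(-y,0)$, direct integration gives
\begin{equation}
A=\frac{\gamma^2(\gamma+2)}{(\gamma+1)^3},\quad H=\frac{\gamma^2}{(\gamma+1)^2},\quad\alpha=\frac{\gamma+2}{\gamma+1}.
\end{equation}
This value of $A$ agrees with the first-order calculation in Ref.~\onlinecite{MSZ}, Eq.~(22). As $\gamma$ decreases from $\infty$ to $0$, $\alpha$ increases from 1 to 2. Neither constant in Eq.~(\ref{main}) can therefore be improved, and every intermediate prefactor occurs.

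\textit{Hard spheres.} Here $A=B=H=1$ and $s/d=-\hat\varphi/2$, so
\begin{equation}
1-\hat\varphi/2\le D/D_0\le e^{-\hat\varphi/2}
\end{equation}
at all densities. The first iteration of Ref.~\onlinecite{MSZ}, $1/(1+\hat\varphi/2)$, thus overestimates $D/D_0$ at every positive density.

\textit{Dynamical arrest.} By Eq.~(\ref{main}), no monotone repulsive liquid can have $D=0$ until its excess entropy falls to $-k_B/2$ per degree of freedom. Hard spheres are known to arrest at $\hat\varphi\approx4.81$, where $s/d$ is finite \cite{PUZ}. The lower bound therefore cannot be replaced by an exponential at all densities.

\textit{Role of the single-well condition.} Take a regular $v\ge0$ with $g=\eta^2$ on $[0,\eta]$ and $g=1$ outside $[-\eta,2\eta]$. As $\eta\to0$, we have $H=O(\eta)$, while $A$ grows at least as $1/\eta$. By Eq.~(\ref{main0}), $D\to0$ although $s\to0$. A thin barrier can thus stop diffusion at negligible entropy cost, so the lower bound needs a condition on the shape of $v$. The upper bound does not.

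\subsection{Dilute fluids in finite dimensions}

Let $d\ge2$, and let $g(r)\le1$ be the Boltzmann factor of a monotone repulsive potential with $1-g$ integrable. To first order in density,
\begin{equation}
s=-\frac\rho2\int h(g)\,d^dr,\qquad \frac D{D_0}=1-\frac\rho2A_d.
\end{equation}
The coefficient $A_d$ is given by the standard two-body problem $\nabla\cdot[g(\mathbf e-\nabla f)]=0$, where $\mathbf e$ is a unit vector \cite{LD,Pond}. In variational form,
\begin{equation}
A_d=\sup_f\int\left[2(g-1)\,\mathbf e\cdot\nabla f-g|\nabla f|^2\right]d^dr.
\label{Ad}
\end{equation}
The dilute prefactor is $\alpha/d=A_d/\int h(g)\,d^dr$. We now show that
\begin{equation}
\frac1{d-1}\le\frac\alpha d\le\frac2{d-1}.
\label{dilute}
\end{equation}

For the lower bound we follow Hashin and Shtrikman \cite{HS}. Put $c=1-g$ and $P=dc/(d-c)$. The integrand of Eq.~(\ref{Ad}) equals $c|\mathbf e-\nabla f|^2-c-|\nabla f|^2$, and
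\begin{equation}
c|\mathbf e-\nabla f|^2\ge2P(1-\mathbf e\cdot\nabla f)-P^2/c.
\end{equation}
Since $P$ is radial, Fourier transformation shows that the supremum of $\int(-2P\,\mathbf e\cdot\nabla f-|\nabla f|^2)$ is $\int P^2/d$. Collecting terms,
\begin{equation}
A_d\ge\int\frac{(1-g)^2}{d-1+g}\,d^dr\ge\frac1{d-1}\int\frac{(1-g)^2}{1+g}\,d^dr.
\end{equation}
Finally, $(1-g)^2-(1+g)h(g)$ equals $g[-(1+g)\ln g-2(1-g)]$. This is nonnegative on $[0,1]$, because $-\ln g\ge2(1-g)/(1+g)$ there. The lower bound follows.

For the upper bound, let $\sigma(r)$ be the mean of $g$ over the ball of radius $r$, so that $r\sigma'=d(g-\sigma)$. With $\vartheta$ the angle from $\mathbf e$, the field
\begin{equation}
\mathbf J=\sigma\cos\vartheta\,\hat{\mathbf r}-\Big(\sigma+\frac{r\sigma'}{d-1}\Big)\sin\vartheta\,\hat{\boldsymbol\vartheta}
\end{equation}
is divergence free. We may therefore replace $(g-1)\mathbf e$ by $g\mathbf e-\mathbf J$ in Eq.~(\ref{Ad}). Completing the square and averaging over angles gives
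\begin{equation}
A_d\le\int\frac{|\mathbf J-g\mathbf e|^2}{g}\,d^dr=\frac1{d-1}\int\frac{(g-\sigma)^2}{g}\,d^dr.
\end{equation}
In the variable $y=d\ln(r/\ell)$, Eq.~(\ref{AH}) with $G=1$ bounds the last integral by $2\int h(g)\,d^dr$. This proves Eq.~(\ref{dilute}).

For hard spheres the two estimates of $A_d$ coincide, so they attain $1/(d-1)$. We do not claim that the upper limit is optimal at finite $d$.

\subsection{Single files}

In one dimension, particles that cannot pass each other have $\langle\delta x^2\rangle\simeq2F\sqrt t$. For Brownian particles, Kollmann's formula \cite{Koll} gives $F=\rho^{-1}\sqrt{D_0\chi/\pi}$, where $\chi$ is the structure factor at zero wave number. We define
\begin{equation}
D=\pi\rho^2F^2=D_0\chi.
\end{equation}
This is the bare diffusivity that point particles would need in order to show the same displacement at the same density.

Let neighbors interact through a convex potential $U(r)$, which may include a hard core. At pressure $\Pi$ the gaps are independent, with the log-concave density proportional to $\exp[-(U+\Pi r)/k_BT]$. If this density has variance $\Sigma^2$ and Shannon entropy $\mathcal S$, then
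\begin{equation}
\chi=\rho^2\Sigma^2,\qquad s=\mathcal S-1+\ln\rho.
\end{equation}
The Gaussian maximum-entropy principle gives $e^{2\mathcal S}\le2\pi e\Sigma^2$. Melbourne, Nayar and Roberto \cite{MNR} proved that every log-concave density on the line satisfies $e^{2\mathcal S}\ge e^2\Sigma^2$. Combining the two,
\begin{equation}
\frac e{2\pi}\,e^{2s}\le\frac D{D_0}\le e^{2s}
\label{file}
\end{equation}
at all densities and temperatures.

Hard rods have shifted exponential gaps and attain the upper bound. Stiff harmonic springs approach the lower bound. Thus $|\ln(D_1/D_2)-2(s_1-s_2)|\le\ln(2\pi/e)$ for any two states with the same $D_0$, even when they belong to different potentials. Since $s$ is unbounded below, no prefactor other than $2/d=2$ has this property. The three cases are collected in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Dimension & Density & Result\\ \hline
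$d=1$ & all & $(e/2\pi)e^{2s}\le D/D_0\le e^{2s}$\\ \hline
$2\le d<\infty$ & dilute & $1/(d-1)\le\alpha/d\le2/(d-1)$\\ \hline
$d\to\infty$ & all & $1+2s/d\le D/D_0\le e^{s/d}$\\ \hline
\end{tabular}
\caption{Diffusion--entropy bounds for interacting Brownian particles. The first row is for convex nearest-neighbor potentials, and the other two are for monotone repulsive potentials. All constants in the first and last rows are optimal.}
\label{tab}
\end{table}

\section{Concluding Remarks}\label{conc}

In high dimensions, the exponential diffusion--entropy law is a consequence of the many-body equations of motion. It holds as an upper bound at every density, and as a two-state relation with a controlled error at moderate density. The prefactors $1/d$ and $2/d$ proposed in Refs.~\onlinecite{LG} and \onlinecite{SDA} appear as the hard and weak extremes of one family. Repulsive potentials of intermediate stiffness give intermediate values.

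The fitted LJ values of Ref.~\onlinecite{VMMB} also lie between 1 and 2, but we have not derived them. They refer to Newtonian dynamics in two and three dimensions and to total entropies at different temperatures. They in fact lie below the dilute Brownian range of Eq.~(\ref{dilute}). Our upper bound extends to Langevin dynamics with any mass (Appendix~\ref{inertia}), but it becomes empty as the friction vanishes. Newtonian liquids, water, and dense fluids in finite $d\ge2$ remain open. Brownian dynamics simulations could test directly how far Eq.~(\ref{main}) survives in three dimensions.

\section*{Data Availability Statement}
This work is analytical, and no data were generated.

\appendix

\section{Solution of the memory equation}\label{exist}

Let $v$ be regular and put $m_0=\kappa\int e^ygv'^2dy$. Any continuous solution is a covariance with $M(0)=m_0$, so $|M|\le m_0$. For any continuous covariance obeying this bound, Eq.~(\ref{gle}) is equivalent to
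\begin{equation}
y(t)=y_0+\Delta(t)+Z(t)-\int_0^tR(t-t')v'(y(t'))\,dt',
\label{volt}
\end{equation}
where $Z(t)=\int_0^tR(t-t')\Xi(t')\,dt'$ is Gaussian.

Fix a finite time interval, and let $C$ denote constants depending only on this interval, on $m_0$ and on $v$. For two such kernels, put $\delta(t)=\int_0^t|M_1-M_2|$. Gronwall's inequality applied to Eq.~(\ref{R}) gives $|R_j|\le C$ and $|R_1-R_2|\le C\delta(t)$ on $[0,t]$. The functions $\Delta_j$ and the covariances of the $Z_j$ therefore also differ by at most $C\delta(t)$.

We compare the two averages of $v'(y(t))$ in two steps. First change $R$ and $\Delta$ at fixed $Z$. Since $v'$ and $v''$ are bounded, Gronwall's inequality shows that $v'(y(t))$ changes by at most $C\delta(t)$.

Then change the law of $Z$. The first and second derivatives of $y(t)$ with respect to the path $Z$ solve linear Volterra equations with bounded coefficients, because $v''$ and $v'''$ are bounded. The second derivative of $v'(y(t))$ is thus a measure on $[0,t]^2$ of total variation at most $C$. Along the interpolation $\sqrt a\,Z_1+\sqrt{1-a}\,Z_2$ between independent copies, Gaussian integration by parts bounds the change in the average by $C$ times the largest difference of the covariances.

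These estimates are uniform in $y_0$, and $e^{y_0}g|v'|$ is integrable. Hence
\begin{equation}
|\Phi[M_1](t)-\Phi[M_2](t)|\le C\int_0^t|M_1-M_2|\,dt'.
\label{lip}
\end{equation}
This proves the continuity of $\Phi$ and, by Gronwall's inequality, uniqueness.

A bounded completely monotone kernel is a locally uniform limit of finite sums of exponentials with the same value at $t=0$. For finite sums, $\kappa\Phi$ is completely monotone and equals $m_0$ at $t=0$ (Section~\ref{proof}). Both properties pass to the limit by Eq.~(\ref{lip}). The iterates $M_{n+1}=\kappa\Phi[M_n]$, starting from $M_0=0$, are therefore completely monotone. Equation~(\ref{lip}) bounds their successive differences by $m_0(Ct)^n/n!$, so they converge to a completely monotone solution.

Finally, when finite sums approximate this solution, their images under $\Phi$ are uniformly bounded and converge pointwise, as do the corresponding $\Delta(t)$. For regular $v$ the function $\Psi$ is bounded and continuous. Dominated convergence then justifies the limits leading to Eqs.~(\ref{I}), (\ref{II}) and (\ref{III}).

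\section{Singular potentials}\label{sing}

Let $v\ge-\epsilon$ be single-well with $B<\infty$. Take regular single-well potentials $v_n\ge-\epsilon$ with $\int e^y(g_n-g)^2dy\to0$. Let $\tilde M$ be any finite pointwise limit of the $\tilde M_n$ on $z>0$, and define $D$ by Eq.~(\ref{D}). The bounds hold for every such choice.

We first check that $A_n\to A$. By Young's convolution inequality, $\sigma_n-\sigma\to0$ in $L^2(e^ydy)$. Where $g_n\ge1/2$, the function $(g_n-\sigma_n)^2/g_n$ is at most $2(g_n-\sigma_n)^2$. Elsewhere $\sigma_n\le g_n$, so it is at most $g_n\le2(1-g_n)^2$. Both majorants converge in $L^1(e^ydy)$, and generalized dominated convergence applies. Equation~(\ref{II}) thus passes to the limit. So does Eq.~(\ref{III}) for each fixed $f$, using the second form of Eq.~(\ref{Lam}).

The $R_n$ are nonincreasing, take values in $[0,1]$, and have convergent Laplace transforms. Hence $R_n\to R$ almost everywhere and $\Delta_n\to\Delta$, with $R(\infty)=D/D_0$. If $D>0$, then $\Delta(t)>0$ for $t>0$. Since $u_n\to u$ in $L^2$, it follows that $\Psi_n(\Delta_n(t))\to\Psi(\Delta(t))$. Fatou's lemma preserves the inequality between the first and last members of Eq.~(\ref{key}). The rest of the proof is unchanged.

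\section{Particles with inertia}\label{inertia}

Inertia cannot increase $D$ at fixed friction $\zeta$. Hairer and Pavliotis \cite{HP} proved this for a one-dimensional periodic potential, and we give a short argument for $N$ particles in a periodic box with smooth interactions.

Let $\mathbf e$ be a unit vector along one coordinate of the tagged particle. For a smooth periodic function $f$ of all positions $\mathbf x$, put $\mathbf a=\mathbf e-\nabla f$. The time derivative of $\mathbf e\cdot\mathbf x-f$ is $\mathbf a\cdot\mathbf p/m$. The symmetric part of the Langevin generator maps $\mathbf a\cdot\mathbf p/\zeta$ to $-\mathbf a\cdot\mathbf p/m$.

Applying It\^o's formula forward and backward in time, we find that $\int_0^t\mathbf a\cdot\mathbf p/m\,dt'$ is the mean of two martingales. Each has variance $2D_0t\langle|\mathbf a|^2\rangle$, with $D_0=k_BT/\zeta$. Since $f$ is bounded, the Langevin diffusion coefficient is at most $D_0\inf_f\langle|\mathbf a|^2\rangle$. This is the variational expression for the Brownian coefficient.

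The Brownian mean square displacement is concave in time. Its long-time slope is therefore at most its value at any time $t$ divided by $t$, which in scaled units tends to $\Delta(t)/t$ as $N$ and then $d$ tend to infinity. Letting $t\to\infty$ shows that, for regular potentials, the upper bounds of the theorem hold at any mass. They also hold when the long-time limit is taken before $d\to\infty$.

\end{document}
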